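\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Or}{\mathrm O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Proper Euler magic matrices of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Euler magic matrix is an integer matrix with orthogonal rows of a common length, whose two diagonals have that same length. It is proper if the squares of its entries are distinct. We prove that proper Euler magic matrices exist in every order other than $2$ and $3$. In orders at least $7$ they come from a single explicit formula.

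We also prove that in large order the rational solutions of Euler's equations are dense among the nonsingular real solutions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We determine the orders for which Euler's problem \cite{Euler} on orthogonal magic squares of squares has a solution. The proof is elementary and constructive. Using Birch's theorem on systems of forms, we then show that in large order there are as many solutions as the dimension of the problem allows.

\subsection{Euler's problem}

For an $n\times n$ matrix $M=(m_{ij})$, set
\[
D(M)=\sum_{i=1}^n m_{ii}^2
\qquad\mbox{and}\qquad
A(M)=\sum_{i=1}^n m_{i,n+1-i}^2 .
\]
Following M\"uller \cite{Muller}, we call $M$ an \emph{Euler magic matrix} of order $n$ if it has integer entries and
\begin{equation}\label{euler equations}
M\cdot{}^tM=\gamma I_n \qquad\mbox{and}\qquad D(M)=A(M)=\gamma
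\end{equation}
for some $\gamma\neq0$. A matrix is \emph{proper} if the squares of its $n^2$ entries are pairwise distinct. Squaring the entries of a proper Euler magic matrix therefore gives a magic square of distinct squares.

Euler found the proper solution
\begin{equation}\label{order four}
\begin{pmatrix}
68&-29&41&-37\\
-17&31&79&32\\
59&28&-23&61\\
-11&-77&8&49
\end{pmatrix}
\end{equation}
with $\gamma=8515$. M\"uller \cite{Muller} proved that there is no Euler magic matrix of order $3$, and used octonions to construct proper ones of order $8$. Proper examples of orders $5$ and $6$ have since been given by Kominers \cite{Kominers} and Mehat \cite{Mehat}, respectively. To our knowledge, the problem for general $n$ has remained open.

The difficulty lies in properness. For every $n\ge4$ there is a permutation matrix satisfying \eqref{euler equations}, but its entries take only two values.

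\subsection{Existence in every order}

Our main result is the following.

\begin{bigtheorem}\label{Thm A}
A proper Euler magic matrix of order $n$ exists if and only if $n\notin\{2,3\}$. For $n\ge4$ there is one whose entries are nonzero and of absolute value $n^{O(\log\log n)}$.
\end{bigtheorem}

In particular, there is a magic square of distinct positive squares in every order $n\ge4$. This consequence is a theorem of Rome--Yamagishi \cite{RY}, whose proof uses the circle method.

Let us describe the construction for $n\ge7$. After rescaling, we are looking for a rational orthogonal matrix with $D=A=1$. Pair the index $k$ with its mirror image $n+1-k$. Rotating a mirror pair of rows, or of columns, preserves both orthogonality and the sum $D+A$; this observation was used by Kominers \cite{Kominers} in order $5$. We rotate all the mirror pairs at once, starting from an improper solution in which nearly all entries are equal. The angles can be linked in a cycle so that $D-A$ becomes a telescoping sum. This leaves $\lfloor n/2\rfloor$ free parameters, and the entries depend on them through different characters, so that a generic choice is proper.

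The orders $5$ and $6$ are too small for this construction. We give separate examples for them in \S\ref{s:small}, so the proof of Theorem \ref{Thm A} does not depend on \cite{Kominers}, \cite{Mehat}, or \cite{Muller}.

\subsection{Density of solutions}

Denote by
\[
X_n=\{M\in\Or_n : D(M)=A(M)=1\}
\]
the subvariety of the orthogonal group cut out by Euler's conditions. Call a point of $X_n(\R)$ \emph{regular} if the differentials of the functions $D$ and $A$ on $\Or_n(\R)$ are linearly independent there. Near such a point, $X_n(\R)$ is a manifold of dimension $\binom n2-2$.

The family used to prove Theorem \ref{Thm A} has only $\lfloor n/2\rfloor$ parameters, so one may ask whether rational solutions are confined to special subvarieties. For large $n$ they are not.

\begin{bigtheorem}\label{Thm B}
Suppose $n\ge 2^{29}$. Every regular point of $X_n(\R)$ is a limit of points of $X_n(\Q)$. The proper matrices in $X_n(\Q)$ are not contained in any algebraic set of dimension less than $\binom n2-2$.
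\end{bigtheorem}

We have not tried to optimize the lower bound on $n$. The proof, given in \S\ref{s:density}, is an instance of the fibration method. We cover the orthogonal group by spheres, on each of which Euler's conditions become quadratic, and apply results of Birch \cite{Birch} and Leep \cite{Leep}.

\subsection{Notation}

Throughout, $m=\lfloor n/2\rfloor$, and $J$ is the $n\times n$ matrix all of whose entries are $1$. We write $K=\Q(i)$ and
\[
\T=\{t\in K : t\bar t=1\}.
\]
This group is infinite. Clearing denominators in a proper matrix in $X_n(\Q)$ produces a proper Euler magic matrix, so we will mostly work with $X_n(\Q)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The diagonal conditions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we replace the equations $D=A=1$ by an equivalent pair of equations, one of which is invariant under a large torus.

\subsection{Mirror coordinates}

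Identify $\Q^n$ with $K^m$ if $n$ is even, and with $K^m\oplus\Q$ if $n$ is odd, using the coordinates
\[
z_k=x_k+i\,x_{n+1-k} \qquad (1\le k\le m).
\]
When $n$ is odd, the summand $\Q$ is the central coordinate $x_{m+1}$.

Every $\Q$-linear endomorphism of $K$ has the form $z\mapsto\alpha z+\beta\bar z$ for unique $\alpha,\beta\in K$. Its matrix in the basis $1,i$ is
\begin{equation}\label{block}
[\alpha,\beta]=
\begin{pmatrix}
\re\alpha+\re\beta & \im\beta-\im\alpha\\
\im\alpha+\im\beta & \re\alpha-\re\beta
\end{pmatrix}.
\end{equation}
For example, all four entries of $[1,i]$ are equal to $1$.

A rational $n\times n$ matrix $M$ now breaks into blocks
\[
M_{kl}=[\alpha_{kl},\beta_{kl}] \qquad (1\le k,l\le m),
\]
together with a central row and column if $n$ is odd. Let $e$ be the central entry of $M$ if $n$ is odd, and set $e=0$ if $n$ is even.

\begin{lemma}\label{lem:conditions}
We have
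\begin{align}
\frac{D(M)+A(M)}{2}&=e^2+\sum_{k=1}^m\big(|\alpha_{kk}|^2+|\beta_{kk}|^2\big), \label{sum}\\
\frac{D(M)-A(M)}{2}&=\re\sum_{k=1}^m\big(\alpha_{kk}^2+\beta_{kk}^2\big). \label{difference}
\end{align}
\end{lemma}

\begin{proof}
Apart from $e$, the main diagonal of $M$ consists of the diagonal entries of the blocks $M_{kk}$, and the antidiagonal consists of their off-diagonal entries. The squares of the diagonal entries of \eqref{block} add up to
\[
2(\re\alpha)^2+2(\re\beta)^2=|\alpha|^2+|\beta|^2+\re(\alpha^2+\beta^2).
\]
Those of the off-diagonal entries add up to $|\alpha|^2+|\beta|^2-\re(\alpha^2+\beta^2)$.
\end{proof}

\subsection{The torus action}

Any $s\in\T^m$ defines an element of $\Or_n(\Q)$, which multiplies $z_k$ by $s_k$ and fixes the central coordinate if there is one. We denote this element again by $s$.

\begin{lemma}\label{lem:torus}
For $s,t\in\T^m$, the blocks of $sMt$ are
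\[
(sMt)_{kl}=[\,\alpha_{kl}s_kt_l,\ \beta_{kl}s_k\bar t_l\,].
\]
The function $D+A$ takes the same value at $sMt$ as at $M$.
\end{lemma}

\begin{proof}
The block in question sends $z$ to $s_k(\alpha_{kl}t_lz+\beta_{kl}\bar t_l\bar z)$. The central entry is unchanged, so the second claim follows from \eqref{sum}.
\end{proof}

Both lemmas hold equally for real matrices, with $\C$ in place of $K$ and the unit circle in place of $\T$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orders at least seven}\label{s:large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout \S\ref{s:large} we assume $n\ge7$. Thus $m\ge3$, and $m\ge4$ if $n$ is even. We construct a map $\T^m\to X_n(\Q)$ and show that its generic value is proper.

\subsection{An improper solution}

Define a unitary $m\times m$ matrix $U=(u_{kl})$ over $K$ as follows.
\begin{itemize}
\item If $n$ is odd, $U$ permutes the coordinates $z_1,\ldots,z_m$ cyclically.
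\item If $n$ is even, $U$ permutes $z_2,\ldots,z_{m-1}$ cyclically, and acts on the pair $(z_1,z_m)$ by the unitary matrix
\[
\frac12\begin{pmatrix}1+i&1-i\\1-i&1+i\end{pmatrix}.
\]
\end{itemize}
In both cases the cycle has length at least $2$, so it contributes nothing to the diagonal of $U$.

Regard $U$ as an element of $\Or_n(\Q)$, fixing the central coordinate when $n$ is odd. Each row of $(u_{kl})$ has sum $1$, so $U$ fixes the vector $(1,\ldots,1)\in\Q^n$. The matrix $I_n-\frac2nJ$ is the reflection in this vector, and hence
\[
M_0=U\Big(I_n-\frac2nJ\Big)=U-\frac2nJ
\]
lies in $\Or_n(\Q)$. Its blocks are given by
\begin{equation}\label{base blocks}
\alpha_{kl}=u_{kl}-\frac2n \qquad\mbox{and}\qquad \beta_{kl}=-\frac{2i}{n}.
\end{equation}
Because $u_{kl}\in\{0,1,(1\pm i)/2\}$, none of these numbers is zero.

\begin{lemma}\label{lem:base}
We have $D(M_0)+A(M_0)=2$.
\end{lemma}

\begin{proof}
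If $n$ is odd, the right-hand side of \eqref{sum} is
\[
\Big(1-\frac2n\Big)^2+(n-1)\frac4{n^2}=1 .
\]
If $n$ is even, it is
\[
2\,\Big|\frac{1+i}{2}-\frac2n\Big|^2+(n-2)\frac4{n^2}
=1-\frac4n+\frac8{n^2}+\frac{4(n-2)}{n^2}=1 . \qedhere
\]
\end{proof}

\subsection{A telescoping twist}

Given $a=(a_1,\ldots,a_m)\in\T^m$, set
\[
s_k=a_ka_{k+1} \qquad\mbox{and}\qquad t_k=a_ka_{k+1}^{-1}
\]
for $1\le k<m$, and set
\[
(s_m,t_m)=
\begin{cases}
(a_ma_1,\ a_ma_1^{-1}) & \mbox{if $n$ is odd}\\
(i\,a_ma_1,\ a_1a_m^{-1}) & \mbox{if $n$ is even.}
\end{cases}
\]
Define $M(a)=sM_0t\in\Or_n(\Q)$.

\begin{proposition}\label{prop:family}
For every $a\in\T^m$ we have $M(a)\in X_n(\Q)$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:torus} and \ref{lem:base} give $D+A=2$. By \eqref{difference}, it remains to check that the numbers
\[
\delta_k=(\alpha_{kk}s_kt_k)^2+(\beta_{kk}s_k\bar t_k)^2
\]
add up to zero, where $\alpha_{kk}$ and $\beta_{kk}$ are as in \eqref{base blocks}.

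If $n$ is odd, then
\begin{equation}\label{delta}
\delta_k=\frac4{n^2}\big(a_k^4-a_{k+1}^4\big)
\end{equation}
for all $k$, with $a_{m+1}=a_1$, and the sum vanishes.

If $n$ is even, then \eqref{delta} holds for $2\le k\le m-1$. Writing $c=\frac{1+i}2-\frac2n$, the two remaining terms are
\[
\delta_1=c^2a_1^4-\frac4{n^2}a_2^4
\qquad\mbox{and}\qquad
\delta_m=-c^2a_1^4+\frac4{n^2}a_m^4 ,
\]
and again the sum vanishes.
\end{proof}

\subsection{Separating the entries}

For $\nu\in\Z^m$, abbreviate $a^\nu=\prod_ka_k^{\nu_k}$. On $\T^m$ we have
\[
\re(ca^\nu)=\frac{ca^\nu+\bar ca^{-\nu}}{2}
\qquad\mbox{and}\qquad
\im(ca^\nu)=\frac{ca^\nu-\bar ca^{-\nu}}{2i}.
\]
Each entry of $M(a)$ is therefore a Laurent polynomial in $a_1,\ldots,a_m$. The \emph{support} of a Laurent polynomial is the set of exponents that appear in it with nonzero coefficient.

\begin{proposition}\label{prop:separate}
The $n^2$ entries of $M(a)$ are nonzero Laurent polynomials, and no two of them are proportional.
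\end{proposition}

\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\Z^m$, with indices read modulo $m$, and set
\[
\sigma_k=\epsilon_k+\epsilon_{k+1} \qquad\mbox{and}\qquad \tau_l=\epsilon_l-\epsilon_{l+1}.
\]
Up to a nonzero constant, $s_k$ is $a^{\sigma_k}$ and $t_l$ is $a^{\pm\tau_l}$. Because $m\ge3$, the pairs $\{k,k+1\}$ are distinct. Thus $\sigma_k$ determines $k$, and $\pm\tau_l$ determines $l$.

Consider the block in position $(k,l)$. It is $[\xi,\eta]$, where
\[
\xi=\alpha_{kl}s_kt_l \qquad\mbox{and}\qquad \eta=\beta_{kl}s_k\bar t_l
\]
are nonzero monomials with exponents $\sigma_k+\tau_l$ and $\sigma_k-\tau_l$, in some order. The coordinates of $\sigma_k$ have sum $2$, while $\tau_l$ is nonzero with coordinate sum $0$. Hence the four vectors
\begin{equation}\label{support}
\pm\sigma_k\pm\tau_l
\end{equation}
are distinct, and $\re\xi$, $\im\xi$, $\re\eta$, $\im\eta$ are linearly independent. By \eqref{block}, the four entries of the block are linearly independent, and each has support \eqref{support}.

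This support determines the block. Indeed, exactly two of its elements have coordinate sum $2$; half their sum is $\sigma_k$, and half their difference is $\pm\tau_l$. This completes the proof when $n$ is even.

When $n$ is odd, there are also the central row and column. The two entries of the central column belonging to the $k^{\rm th}$ mirror pair are the real and imaginary parts of $-\frac2n(1+i)s_k$. They are linearly independent, with support $\{\pm\sigma_k\}$. The two entries of the central row belonging to the $l^{\rm th}$ mirror pair are the real and imaginary parts of $-\frac2n(1+i)\bar t_l$. They are linearly independent, with support $\{\pm\tau_l\}$. The central entry is the nonzero constant $1-\frac2n$. These supports differ from one another and from every set \eqref{support}.
\end{proof}

\begin{theorem}\label{thm:large}
For every $n\ge7$ there is a proper Euler magic matrix of order $n$ whose entries are nonzero and of absolute value $n^{O(\log\log n)}$.
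\end{theorem}

\begin{proof}
Let $F(a)$ be the product of all entries of $M(a)$ and of all differences of squares of two entries in distinct positions, one for each unordered pair. By Proposition \ref{prop:separate}, $F$ is a nonzero Laurent polynomial.

In an entry of $M(a)$, each variable has exponents between $-2$ and $2$. In $F$ it therefore has exponents between $-2n^4$ and $2n^4$. It follows that $F$ does not vanish identically on $\Sigma^m$, for any $\Sigma\subset\T$ with more than $4n^4$ elements.

Let $r$ be the least integer with $2^r>4n^4$. Factor the first $r$ primes congruent to $1$ modulo $4$ as $p_j=\pi_j\bar\pi_j$ in $\Z[i]$, and take
\[
\Sigma=\Big\{\prod_{j=1}^r(\pi_j/\bar\pi_j)^{\pm1}\Big\}.
\]
This set has $2^r$ elements, so we may choose $a\in\Sigma^m$ with $F(a)\neq0$. Then $M(a)$ is proper and has no zero entry, and it lies in $X_n(\Q)$ by Proposition \ref{prop:family}.

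Set $\Delta=p_1\cdots p_r$, so that $\Delta a_k^{\pm1}\in\Z[i]$ for all $k$. Lemma \ref{lem:torus} and \eqref{base blocks} show that $2n\Delta^4M(a)$ has integer entries, and these have absolute value at most $2n\Delta^4$. Finally, $r=O(\log n)$ and $\log\Delta=O(r\log r)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small orders}\label{s:small}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now treat the orders not covered by Theorem \ref{thm:large}. All matrices in this section are written in the standard coordinates of $\Q^n$.

\subsection{Orders two and three}

The second claim of the following proposition is due to M\"uller \cite{Muller}. We include a short proof.

\begin{proposition}\label{prop:two three}
There is no proper Euler magic matrix of order $2$, and no Euler magic matrix of order $3$.
\end{proposition}

\begin{proof}
By \eqref{euler equations}, every row and every column has squared length $\gamma$. In order $2$ this forces $m_{12}^2=m_{21}^2$.

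In order $3$, the squares of the four corner entries add up to
\[
2\gamma-(m_{12}^2+m_{32}^2)=\gamma+m_{22}^2 .
\]
Hence $2\gamma=D+A=\gamma+3m_{22}^2$, and so $\gamma=3m_{22}^2$. This is impossible, because $\gamma^3=\det(M)^2$ shows that $\gamma$ is a nonzero square.
\end{proof}

\subsection{Order five}

We again modify a sparse orthogonal matrix by a reflection, but now in a vector with unequal coordinates. Set
\[
q=800458=177^2+877^2,\qquad
\kappa=\frac{2q}{25\cdot327},\qquad
w=\frac{2q}{1819},
\]
and $q'=625\kappa^2$. The equality $1819^2-327^2=4q$ says that $w^{-2}=q^{-1}+q'^{-1}$, or equivalently
\begin{equation}\label{harmonic}
w^2(q+q')=qq' .
\end{equation}
The orthogonal matrix
\[
U=\begin{pmatrix}
0&\frac{117}{125}&0&-\frac{44}{125}&0\\[2pt]
\frac{275}{373}&0&0&0&\frac{252}{373}\\[2pt]
0&0&1&0&0\\[2pt]
-\frac{252}{373}&0&0&0&\frac{275}{373}\\[2pt]
0&\frac{44}{125}&0&\frac{117}{125}&0
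\end{pmatrix}
\]
sends the column vector $y=(177,24\kappa,w,7\kappa,877)$ to
\[
x=(20\kappa,723,w,527,15\kappa).
\]
Both vectors have squared length $N=q+q'+w^2$.

\begin{proposition}\label{prop:five}
The matrix $M=U-\frac2N\,x\cdot{}^ty$ lies in $X_5(\Q)$, is proper, and has no zero entry.
\end{proposition}

\begin{proof}
The matrix $M$ is the product of $U$ with the reflection in $y$, so is orthogonal. The only nonzero entry of $U$ on either diagonal is the central one. Therefore
\[
D(M)=\Big(1-\frac{2w^2}{N}\Big)^2+\frac{4\kappa^2}{N^2}\,S
\quad\mbox{and}\quad
A(M)=\Big(1-\frac{2w^2}{N}\Big)^2+\frac{4\kappa^2}{N^2}\,S',
\]
where
\begin{align*}
S&=(20\cdot177)^2+(723\cdot24)^2+(527\cdot7)^2+(15\cdot877)^2,\\
S'&=(20\cdot877)^2+(723\cdot7)^2+(527\cdot24)^2+(15\cdot177)^2 .
\end{align*}
Both sums are equal to $500286250=625q$. Using \eqref{harmonic} we obtain
\[
\kappa^2S=\kappa^2S'=qq'=w^2(N-w^2),
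\]
and so $D(M)=A(M)=1$.

Rounding each entry of $\frac{N}{2\kappa}M$ to the nearest integer gives
\[
\begin{pmatrix}
-3540&-32954&-17602&-50373&-17540\\
47430&-17352&-3249&-5061&40824\\
-795&-21123&61263&-6161&-3941\\
-44538&-12648&-2368&-3689&45723\\
-2655&-47542&-13202&40482&-13155
\end{pmatrix}.
\]
These integers are nonzero, and any two of their absolute values differ by more than $40$. This proves the remaining claims.
\end{proof}

\subsection{Order six}

The following example was found by applying the torus action of Lemma \ref{lem:torus} to an orthogonal matrix whose block $M_{kl}$ depends only on $k+l$ modulo $3$. For any such matrix the diagonal blocks are a rearrangement of a row of blocks, so that $D+A=2$ holds automatically.

\begin{proposition}\label{prop:six}
The matrix
\[
\begin{pmatrix}
4250&-11125&9631&-5342&-9125&-2275\\
-6485&9625&3590&2495&-13450&4105\\
2125&1090&-4375&6875&-5005&-15950\\
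-7825&4370&625&-14375&2035&-7750\\
-14645&-10325&-3130&4535&-250&235\\
-3350&2875&14717&6506&7625&-3875
\end{pmatrix}
\]
is a proper Euler magic matrix with $\gamma=18750^2$.
\end{proposition}

\begin{proof}
This is a direct calculation. Distinct rows are orthogonal, the squares along each row and along both diagonals add up to $351562500$, and the $36$ absolute values are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm A}]
The order $1$ is trivial, and the orders $2$ and $3$ are excluded by Proposition \ref{prop:two three}. For the orders $4$, $5$, and $6$, use \eqref{order four}, Proposition \ref{prop:five}, and Proposition \ref{prop:six}. All larger orders are covered by Theorem \ref{thm:large}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Density of rational solutions}\label{s:density}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{Thm B}. Set $h=2^{26}$, and assume throughout that $n\ge8h$.

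\subsection{Systems of three quadrics}

Call a triple of quadratic forms \emph{smooth} if its Jacobian matrix has rank $3$ at every nonzero complex common zero. We need the following consequence of theorems of Birch and Leep.

\begin{theorem}[Birch, Leep]\label{thm:birch}
For a smooth triple of rational quadratic forms in $28$ variables, the rational common zeros are dense in the set of nonzero real common zeros.
\end{theorem}

\begin{proof}
Consider $R$ integral quadratic forms in $s$ variables, whose complex zero set has dimension $s-R$. Let $V^*\subset\C^s$ be the locus where the Jacobian has rank less than $R$. Birch \cite[Theorem 1]{Birch} proves an asymptotic formula for the number of integral zeros in the dilates of a small box, provided that
\[
s-\dim V^*>2R(R+1).
\]
The leading constant is positive if there is a nonsingular zero over every $\Q_p$, and a nonsingular real zero inside the box.

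For a smooth triple, the cone $V^*$ meets the intersection of the three quadrics only at the origin. Hence $\dim V^*\le3$, and Birch's inequality holds because $28-3>24$. By \cite{Leep}, any $R$ quadratic forms over $\Q_p$ in more than $2R(R+1)$ variables have a nontrivial common zero. In our case such a zero is nonsingular, by smoothness. Now apply Birch's theorem to arbitrarily small boxes around a multiple of the given real zero.
\end{proof}

\subsection{A family of spheres}

We use the standard construction of anticommuting orthogonal matrices. Set
\[
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
W=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and define $h\times h$ integer matrices by $E_1=I_h$ and
\[
E_{j+1}=Z^{\otimes(j-1)}\otimes W\otimes I_2^{\otimes(26-j)} \qquad(1\le j\le26).
\]
The matrices $E_2,\ldots,E_{27}$ are orthogonal and skew-symmetric, and they anticommute. Hence $L(x)=\sum_{j=1}^{27}x_jE_j$ satisfies
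\begin{equation}\label{hurwitz}
L(x)\cdot{}^tL(x)=|x|^2I_h .
\end{equation}

Given $\rho,M\in\Or_n$, set
\[
\Phi(x,z)=\rho\cdot\diag\big(L(x),\,zI_{n-h}\big)\cdot\rho^{-1}M,
\]
and define a triple $f_{\rho,M}=(f_0,f_1,f_2)$ of quadratic forms in the $28$ variables $(x,z)$ by
\[
f_0=|x|^2-z^2,\qquad f_1=D(\Phi)-z^2,\qquad f_2=A(\Phi)-z^2 .
\]
By \eqref{hurwitz}, every common zero with $z\neq0$ determines a point $z^{-1}\Phi(x,z)$ of $X_n$. At the base point $o=(1,0,\ldots,0;1)$ we have $\Phi(o)=M$.

\begin{lemma}\label{lem:generic smooth}
The pairs $(\rho,M)$ for which $f_{\rho,M}$ is smooth form a dense open subset of $\Or_n(\R)\times\Or_n(\R)$.
\end{lemma}

\begin{proof}
Smoothness is a Zariski open condition, so it suffices to find one smooth triple on each of the four connected components. When $\rho=I_n$, the triple is unchanged if we negate the last row of $\rho$ or of $M$. It is therefore enough to find one example with $\rho=I_n$.

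Let $B$ be the set of positions lying in the first $h$ rows, and in the first $h$ or last $h$ columns. In every row and column, at least $n/2$ positions lie outside $B$ and off both diagonals. By Hall's marriage theorem, some permutation matrix $P$ vanishes on $B$ and on both diagonals.

If $Y$ is skew-symmetric, the entries of $YP$ in $B$ are distinct entries $Y_{ij}$ with $i\le h<j$. Thus the restriction map $\Or_n(\R)\to\R^B$ is a submersion at $P$. Any sufficiently small values on $B$ are therefore attained by a matrix $M\in\Or_n(\R)$ close to $P$.

Let $e_1,\ldots,e_h$ be the standard basis of $\R^h$, and let $\varepsilon>0$ be small. For $1\le j\le27$, prescribe the first $h$ entries of columns $j$ and $n+1-j$ of $M$ to be
\[
\sqrt{\varepsilon j}\cdot{}^tE_je_j \qquad\mbox{and}\qquad j\sqrt{\varepsilon}\cdot{}^tE_je_j,
\]
respectively. Prescribe zero on the rest of $B$. For each $i$ the vectors ${}^tE_1e_i,\ldots,{}^tE_{27}e_i$ are orthonormal, by \eqref{hurwitz}. It follows that
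\[
f_1=\sum_{j=1}^{27}\varepsilon j\,x_j^2-(1-c_1)z^2,
\qquad
f_2=\sum_{j=1}^{27}\varepsilon j^2x_j^2-(1-c_2)z^2 ,
\]
where $c_1$ and $c_2$ are the contributions of the last $n-h$ rows to $D(M)$ and $A(M)$. Both tend to $0$ as $M$ tends to $P$.

Consider the $27$ points $(\varepsilon j,\varepsilon j^2)$ on a parabola, together with the point $(1-c_1,1-c_2)$. A line through two of the former has slope at least $3$ and passes close to the origin. Hence, for small $\varepsilon$, no three of the $28$ points are collinear. Equivalently, all $3\times3$ minors of the coefficient matrix of the diagonal system $(f_0,f_1,f_2)$ are nonzero. A nonzero common zero must then have at least four nonzero coordinates, and the Jacobian there has rank $3$.
\end{proof}

\begin{lemma}\label{lem:transverse}
If $M\in X_n(\R)$ is regular, there is a $\rho\in\Or_n(\R)$ for which the Jacobian of $f_{\rho,M}$ has rank $3$ at $o$.
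\end{lemma}

\begin{proof}
Let $\mathfrak{so}_n$ be the space of real skew-symmetric matrices. Define
\[
\ell:\mathfrak{so}_n\to\R^2
\]
by sending $Y$ to the derivative of $(D,A)$ at $M$ in the direction $YM$. Regularity means that $\ell$ is surjective. Write $\omega(Y,Y')=\det(\ell(Y),\ell(Y'))$, and extend $E_2$ and $E_3$ by zero to elements of $\mathfrak{so}_n$.

At $o$, the differential of $f_0$ is nonzero and vanishes in the directions $x_2$ and $x_3$. It therefore suffices to find $\rho$ such that
\[
\omega(\rho E_2\rho^{-1},\rho E_3\rho^{-1})\neq0 .
\]
Suppose there is none.

The space $\R^h$ is an orthogonal sum of $4$-dimensional subspaces, on each of which $E_2$ and $E_3$ restrict to anticommuting orthogonal complex structures. Write $E_2=\sum_\nu G_\nu$ and $E_3=\sum_\nu H_\nu$ accordingly. Conjugating by $G_\nu$ or $H_\nu$ on a single summand changes the sign of $H_\nu$ or $G_\nu$, respectively, and of nothing else. Thus
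\[
\omega\Big(\sum_\nu\pm G_\nu,\ \sum_\nu\pm H_\nu\Big)=0
\]
for all choices of signs, and so $\omega(G_1,H_2)=0$.

The same argument applies to every conjugate of $(E_2,E_3)$. Hence $\omega(G,H)=0$ whenever $G$ and $H$ are orthogonal complex structures on two mutually orthogonal $4$-dimensional subspaces.

For an oriented plane $\Pi\subset\R^n$, let $Y_\Pi\in\mathfrak{so}_n$ be the quarter turn in $\Pi$, extended by zero. If $\Pi^*$ is a plane orthogonal to $\Pi$, then $Y_\Pi$ is the average of the complex structures $Y_\Pi\pm Y_{\Pi^*}$. We deduce that
\begin{equation}\label{planes}
\Pi\perp\Pi' \implies \omega(Y_\Pi,Y_{\Pi'})=0 .
\end{equation}

The $Y_\Pi$ span $\mathfrak{so}_n$, so there are planes $\Pi_1$ and $\Pi_2$ for which $\ell(Y_{\Pi_1})$ and $\ell(Y_{\Pi_2})$ are linearly independent. The same is then true of $g\Pi_1$ and $g\Pi_2$ for all $g\in\mathrm{SO}_n(\R)$ near the identity. Choose a plane $\Pi_3$ orthogonal to $\Pi_1$ and $\Pi_2$. By \eqref{planes} we have $\ell(Y_{g\Pi_3})=0$ for all such $g$, and hence, by analyticity, for all $g\in\mathrm{SO}_n(\R)$. This gives $\ell=0$, a contradiction.
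\end{proof}

\subsection{Approximation}

Before completing the proof, we check that regular points exist.

\begin{lemma}\label{lem:regular}
There is a point of $X_n(\Q)$ that is both proper and regular.
\end{lemma}

\begin{proof}
We use the matrices $M_0$ and $M(a)$ of \S\ref{s:large}. Fix $k\neq l$ and a real $2\times2$ matrix $C$. Let $Y\in\mathfrak{so}_n$ have blocks $Y_{kl}=C$ and $Y_{lk}=-{}^tC$, and be zero elsewhere. The derivative of $D+A$ at a matrix $M$ in the direction $YM$ is
\[
2\big\langle C,\ M_{kk}\cdot{}^tM_{lk}-M_{kl}\cdot{}^tM_{ll}\big\rangle,
\]
where the pairing is the entrywise inner product.

Take $M=M_0$, and choose $k$ and $l$ in the cycle defining $U$ so that $u_{kl}=1$ and $u_{lk}=0$. Then $M_{kk}=M_{ll}=M_{lk}$ and $M_{kl}=I_2+M_{ll}$, so the second argument of the pairing is $-{}^tM_{ll}\neq0$. Hence $D+A$ has nonzero differential at $M_0$. By Lemma \ref{lem:torus}, the same holds at every $M(a)$.

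Now replace $s_2$ by $e^{i\theta}s_2$ in the definition of $M(a)$. This leaves $D+A$ unchanged. By \eqref{difference} and \eqref{delta}, the derivative of $D-A$ at $\theta=0$ is
\[
-\frac{16}{n^2}\,\im\big(a_2^4-a_3^4\big).
\]
This is a nonzero Laurent polynomial, and $M(a)$ is regular wherever it does not vanish. By Proposition \ref{prop:separate}, we can choose such an $a\in\T^m$ for which $M(a)$ is also proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm B}]
Let $M_\infty\in X_n(\R)$ be regular, and choose $\rho_\infty$ as in Lemma \ref{lem:transverse}. Then $o$ is a nonsingular zero of $f_{\rho_\infty,M_\infty}$.

Every real orthogonal matrix is a product of reflections, so $\Or_n(\Q)$ is dense in $\Or_n(\R)$. By Lemma \ref{lem:generic smooth}, there are rational pairs $(\rho,M)$ arbitrarily close to $(\rho_\infty,M_\infty)$ for which $f_{\rho,M}$ is smooth. The implicit function theorem provides a real zero of $f_{\rho,M}$ close to $o$, and Theorem \ref{thm:birch} then provides a rational zero $(x,z)$ close to $o$. The matrices
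\[
z^{-1}\Phi(x,z)\in X_n(\Q)
\]
obtained in this way come arbitrarily close to $M_\infty$. This proves the first claim.

By Lemma \ref{lem:regular}, the proper regular points form a nonempty open subset of $X_n(\R)$, which is a manifold of dimension $\binom n2-2$. Its rational points are dense in it by the first claim. Any algebraic set containing them must therefore have dimension at least $\binom n2-2$.
\end{proof}

\end{document}
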